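\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lemm}[Theo]{Lemma}
\newtheorem{Coro}[Theo]{Corollary}
\theoremstyle{definition}
\newtheorem{Defi}[Theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Extension of smooth norms and smooth octahedral renormings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1989 V.~Zizler showed that a G\^ateaux smooth norm on a subspace
of a separable Banach space need not have a G\^ateaux smooth extension.
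We solve the corresponding problem for Fr\'echet smooth norms in the
positive: they can be extended whenever the ambient space has a
separable dual or, more generally, a dual LUR norm. In the separable
case we prove that all G\^ateaux smooth norms extend if and only if all
$C(K)$-valued operators do. The same construction shows that every
space which contains $\ell_1$ and has a G\^ateaux smooth norm can be
renormed to be both G\^ateaux smooth and octahedral. This settles a
problem from the early nineties that had been solved for complemented
copies of $\ell_1$.
\end{abstract}

\maketitle

\section{Introduction}

An equivalent norm on a subspace $Y$ of a Banach space $X$ is always
the restriction of an equivalent norm on $X$, which we call an
\emph{extension} of it. Which geometric properties can be kept in this
process is a classical topic of renorming theory; see
\cite[Section~II.8]{DGZ}. For rotundity there are satisfactory
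positive answers \cite{Fabian,Tang}. The present paper is about
smoothness.

We begin with the terminology. A norm is \emph{G\^ateaux} or
\emph{Fr\'echet smooth} if it is differentiable in that sense at every
non-zero point. G\^ateaux smoothness means that every non-zero point
has only one supporting functional. In order to treat both notions at
once we let $\tau$ denote either the norm topology or the weak$^*$
topology of the dual space. The words \emph{$\tau$-differentiable} and
\emph{$\tau$-smooth} refer to the Fr\'echet notion in the first case
and to the G\^ateaux notion in the second.

All our proofs of smoothness go through \v{S}mulyan's test. We need it
for norming sets that are not convex, so we include the argument.

\begin{Lemm}\label{lem-smulyan}
Let $\Gamma\subset X^*$ be a bounded set such that
$N(x)=\sup_{f\in\Gamma}f(x)$ is an equivalent norm on $X$, and let
$x\ne0$. Then $N$ is $\tau$-differentiable at $x$ if and only if there
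is $f_x\in X^*$ such that every sequence $(f_n)\subset\Gamma$ with
$f_n(x)\to N(x)$ is $\tau$-convergent to $f_x$. In this case
$N'(x)=f_x$.
\end{Lemm}

\begin{proof}
Since $\Gamma$ lies in the dual unit ball of $N$, necessity is
contained in the usual form of the test \cite[Section~I.1]{DGZ}.
Suppose that the condition holds. Then $f_x\le N$ and $f_x(x)=N(x)$.
Take non-zero vectors $h_n\to0$, lying on a fixed line in the
G\^ateaux case, and choose $f_n\in\Gamma$ with
$f_n(x+h_n)\ge N(x+h_n)-\|h_n\|^2$. Then $f_n(x)\to N(x)$, and so
\[
0\le N(x+h_n)-N(x)-f_x(h_n)\le (f_n-f_x)(h_n)+\|h_n\|^2=o(\|h_n\|).
\qedhere
\]
\end{proof}

In particular, the derivative of a G\^ateaux smooth norm is
norm-to-weak$^*$ continuous on $X\setminus\{0\}$.

For a seminorm $\varphi$ put
\[
\delta_\varphi(f,g)=\tfrac12\varphi(f)^2+\tfrac12\varphi(g)^2
-\varphi\Bigl(\frac{f+g}2\Bigr)^2\ge0 .
\]
A norm $\varphi$ is \emph{locally uniformly rotund} (LUR) if
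$\delta_\varphi(f_n,f)\to0$ implies $\varphi(f_n-f)\to0$. The following
facts will be used. The first two can be found in
\cite[Chapters~II and~VII]{DGZ}. The third is Michael's version of the
Bartle--Graves theorem \cite[Proposition~7.2]{Michael}, applied to the
restriction map $X^*\to Y^*$.

\begin{Prop}\label{prop-known}
Let $X$ be a Banach space and $Y\subset X$ a subspace.
\begin{enumerate}
\item[(i)] If the dual norm is strictly convex (LUR), then the norm of
$X$ is G\^ateaux (Fr\'echet) smooth. Every separable space has an
equivalent G\^ateaux smooth norm.
\item[(ii)] If $X^*$ is separable or $X$ is reflexive, then $X^*$ has
an equivalent dual LUR norm. A separable space with a Fr\'echet smooth
norm has a separable dual.
\item[(iii)] For every $\lambda>1$ there is a norm-continuous odd map
$\Theta\colon Y^*\to X^*$ with $\Theta(a)|_Y=a$ and
$\|\Theta(a)\|\le\lambda\|a\|$ for all $a\in Y^*$.
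\end{enumerate}
\end{Prop}

For the extension of smooth norms there are two known obstructions,
both discussed by Zizler \cite{Zizler}. First, a G\^ateaux smooth norm
on a subspace of a separable space may have no G\^ateaux smooth
extension; see also \cite[Theorem~II.8.3]{DGZ}. Second, a Hilbertian
norm on $Y$ can have a $C^2$-smooth extension only if $Y$ is
complemented, since the second derivative of its square produces a
projection. Between these two lies the \emph{extension problem for
Fr\'echet smooth norms}: if $X^*$ is separable, does every equivalent
Fr\'echet smooth norm on a subspace have a Fr\'echet smooth extension?
To our knowledge this has remained open even for separable reflexive
spaces; we refer to \cite{DGZ,GMZ} for this circle of problems. The
closest positive result that we know is due to Azagra, Fry and Keener
\cite{AFK}, who extend $C^1$-smooth functions under the same
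hypothesis. They too lift the derivative by means of the
Bartle--Graves theorem, but their method does not preserve convexity.

A second problem turns out to be one of extension as well. It concerns
the following notion.

\begin{Defi}
The norm of $X$ is \emph{octahedral} if for every finite-dimensional
subspace $E\subset X$ and every $\eps>0$ there is $z\in S_X$ such that
$\|x+\lambda z\|\ge(1-\eps)(\|x\|+|\lambda|)$ for all $x\in E$ and
$\lambda\in\R$.
\end{Defi}

By a theorem of Godefroy \cite{Godefroy}, $X$ has an equivalent
octahedral norm if and only if it contains a copy of $\ell_1$. Such a
norm is nowhere Fr\'echet differentiable, and it has been asked since
the early nineties whether it can be chosen G\^ateaux smooth, in
particular when $X$ is separable. Cobollo and H\'ajek \cite{CH} gave a
positive answer for spaces that have a G\^ateaux smooth norm and contain
a \emph{complemented} copy of $\ell_1$. This leaves out, for instance,
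$C[0,1]$. More recently Dantas, Kaasik and Perreau \cite{DKP} found
G\^ateaux smooth norms on $L_1[0,1]$ with the Daugavet property, which is
stronger than octahedrality.

We solve both problems in the positive, using an idea of Kadets,
P\'erez and Werner \cite[Proposition~2.1]{KPW}. In their study of slicely
countably determined sets they consider the norms
$(\|x\|^2+t^2\varphi(x)^2)^{1/2}$, where $\varphi$ is LUR, and glue the
corresponding balls into one convex body. For $t>0$ the term with
$\varphi$ makes the sections rotund, while the section $t=0$ is the
prescribed ball. A further term, $3t^2$, restores the convexity that is
lost when $t$ varies. We let the distance to $Y$ play the role of $t$
and place the LUR term in the dual space, where it produces smoothness.
Convexity is restored by adding the concave envelope of $\varphi^2$.
The gap between a strictly convex function and its concave envelope is
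familiar from Choquet theory \cite{Phelps}. Here it vanishes at the
functionals that support points of $Y$, and this is why smoothness
survives at $t=0$.

The paper is arranged as follows. In Section~\ref{sec2} we construct a
norm $N$ on which all later results depend. In Section~\ref{sec3} we
solve the extension problem for Fr\'echet smooth norms
(Theorem~\ref{theo-frechet}) and describe the subspaces of separable
spaces from which all G\^ateaux smooth norms extend
(Theorem~\ref{theo-gateaux}). In Section~\ref{sec4} we remove the
complementation hypothesis from the theorem of Cobollo and H\'ajek,
without assuming separability (Theorem~\ref{theo-octa}). Some questions
are collected in Section~\ref{sec5}.

Throughout, {\bf the scalars are real}, and the subspace $Y$ is closed
and non-zero. We write $B_X$ and $S_X$ for the unit ball and sphere of
$X$, and we identify $(X/Y)^*$ with the annihilator $Y^\perp\subset X^*$.


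\section{The basic construction}\label{sec2}

Let $Y$ be a subspace of $X$. The construction depends on three
objects.

The first is a bounded symmetric set $A\subset X^*$. We put
\[
m(x)=\sup_{f\in A}f(x),\qquad B=\overline{\conv}^{\,w^*}(A),
\]
and require that $p=m|_Y$ be an equivalent norm on $Y$. The second is an
equivalent norm on $X/Y$. We denote by $d$ its composition with the
quotient map, and by $D\subset Y^\perp$ its dual unit ball. The third is
a continuous, weak$^*$ lower semicontinuous seminorm $\varphi$ on $X^*$
such that $\kappa:=\sup_{f\in A}\varphi(f)^2>0$.

Consider the weak$^*$ compact convex set
\[
L=\overline{\conv}^{\,w^*}\bigl\{(f,\varphi(f)^2)\colon f\in A\bigr\}
\subset B\times[0,\kappa]
\]
and the function $w(f,s)=s-\varphi(f)^2$ on it. Define
\begin{equation}\label{eq-N}
N(x)=\sup_{(f,s)\in L}\bigl(f(x)+w(f,s)\,d(x)\bigr),\qquad x\in X .
\end{equation}

The smoothness of $N$ will come from the following conditions.
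\begin{enumerate}
\item[(S1)] For every $y\in Y\setminus\{0\}$ there is $f_y\in X^*$ such
that every sequence $(f_n)\subset A$ with $f_n(y)\to p(y)$ is
$\tau$-convergent to $f_y$.
\item[(S2)] The chosen norm on $X/Y$ is $\tau$-smooth.
\item[(S3)] Let $f,f_1,f_2,\ldots\in B$. If $f_n\to f$ in $\tau$, then
$\varphi(f_n)\to\varphi(f)$. If $\delta_\varphi(f_n,f)\to0$, then
$f_n\to f$ in $\tau$.
\end{enumerate}

\begin{Prop}\label{prop-main}
The function $N$ has the following properties.
\begin{enumerate}
\item[(a)] $0\le w\le\kappa$ on $L$, and the supremum in \eqref{eq-N} is
attained.
\item[(b)] $N$ is an equivalent norm on $X$ and
$\max\{m,\kappa d\}\le N\le m+\kappa d$. In particular, $N$ extends $p$.
\item[(c)] If \textup{(S2)} and \textup{(S3)} hold, then $N$ is
$\tau$-differentiable on $X\setminus Y$.
\item[(d)] If \textup{(S1)} and \textup{(S3)} hold, then $N$, as a
function on $X$, is $\tau$-differentiable at every point of
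$Y\setminus\{0\}$.
\end{enumerate}
\end{Prop}

\begin{proof}
(a) The set $\{(f,s)\colon s\ge\varphi(f)^2\}$ is convex and weak$^*$
closed, so it contains $L$. Hence $0\le w(f,s)\le s\le\kappa$. The
function $w$ is weak$^*$ upper semicontinuous and $d(x)\ge0$, so the
supremum is attained by compactness.

(b) Since $w\ge0$, we have $N(x)=\sup_{h\in\Gamma}h(x)$ for the bounded
symmetric set
\[
\Gamma=\bigl\{f+w(f,s)\,g\colon (f,s)\in L,\ g\in D\bigr\}.
\]
Thus $N$ is a continuous seminorm, and (a) gives $N\le m+\kappa d$. For
$f\in A$ the set $L$ contains $(f,\varphi(f)^2)$ and
$(-f,\varphi(f)^2)$, hence also $(0,\varphi(f)^2)$. The first of these
points shows that $N\ge m$, and the last that $N\ge\kappa d$.

Choose $c,C>0$ such that $p\ge c\|\cdot\|$ on $Y$,
$d\ge c\dist(\cdot,Y)$ and $N\le C\|\cdot\|$. For $x\in X$ and $y\in Y$,
\[
c\|x\|\le c\|x-y\|+N(y)\le(c+C)\|x-y\|+N(x).
\]
Taking the infimum over $y$ we get
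$c\|x\|\le\bigl(\frac{c+C}{c\kappa}+1\bigr)N(x)$, so $N$ is an
equivalent norm.

In the rest of the proof we apply Lemma~\ref{lem-smulyan} to $\Gamma$.
We write the terms of a sequence in $\Gamma$ as $h_n=f_n+w_ng_n$, where
$(f_n,s_n)\in L$, $w_n=w(f_n,s_n)$ and $g_n\in D$.

(c) Fix $x\notin Y$, put $t=d(x)>0$ and $G(f,s)=f(x)+t\,w(f,s)$. Choose
$(f_0,s_0)\in L$ with $G(f_0,s_0)=N(x)$ and let $w_0=w(f_0,s_0)$.
Suppose that $h_n(x)\to N(x)$. Since
\[
h_n(x)=G(f_n,s_n)-w_n\bigl(t-g_n(x)\bigr),
\]
where $G(f_n,s_n)\le N(x)$ and the subtracted term is non-negative, we
have
\begin{equation}\label{eq-two}
G(f_n,s_n)\to N(x)\quad\text{and}\quad w_n\bigl(t-g_n(x)\bigr)\to0 .
\end{equation}
By the convexity of $L$,
\[
N(x)\ge G\Bigl(\frac{f_n+f_0}2,\frac{s_n+s_0}2\Bigr)
=\tfrac12G(f_n,s_n)+\tfrac12N(x)+t\,\delta_\varphi(f_n,f_0).
\]
As $t>0$, it follows that $\delta_\varphi(f_n,f_0)\to0$. So
$f_n\to f_0$ in $\tau$ by (S3), and consequently
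\[
w_n=\frac{G(f_n,s_n)-f_n(x)}t\longrightarrow\frac{N(x)-f_0(x)}t=w_0 .
\]
If $w_0=0$, then $\|w_ng_n\|\to0$. If $w_0>0$, then $g_n(x)\to d(x)$ by
\eqref{eq-two}, so (S2) and Lemma~\ref{lem-smulyan}, applied in $X/Y$,
give $g_n\to d'(x)$ in $\tau$. In both cases $h_n\to f_0+w_0\,d'(x)$ in
$\tau$, and this limit does not depend on the sequence.

(d) Fix $y\in Y\setminus\{0\}$ and note that $f_y\in B$. Let $\nu$ be
the norm of $X^*$ in the Fr\'echet case. In the G\^ateaux case let
$\nu(f)=|f(z)|$, where $z\in X$ is arbitrary. We claim that for every
$\eps>0$ there is $M>0$ such that
\begin{equation}\label{eq-slice}
\nu(f-f_y)+|s-\varphi(f_y)^2|\le\eps+M\bigl(p(y)-f(y)\bigr)
\quad\text{for all }(f,s)\in L .
\end{equation}
Consider first the points $(f,\varphi(f)^2)$ with $f\in A$. By (S1) and
(S3) there is $\eta>0$ such that the left side is at most $\eps$ when
$f(y)>p(y)-\eta$. The left side is also bounded, so \eqref{eq-slice}
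holds at all these points if $M$ is large. Moreover, the left side is
convex and weak$^*$ lower semicontinuous, and the right side is affine
and weak$^*$ continuous. Hence the inequality passes to $L$.

Now suppose that $h_n(y)\to N(y)=p(y)$. Since $g_n\in Y^\perp$, this
means that $f_n(y)\to p(y)$. By \eqref{eq-slice}, $f_n\to f_y$ in $\tau$
and $s_n\to\varphi(f_y)^2$. Then $w_n=s_n-\varphi(f_n)^2\to0$ by (S3),
and so $h_n\to f_y$ in $\tau$.
\end{proof}

In the G\^ateaux case we shall always use a seminorm of the following
kind. Given a sequence $(x_k)\subset B_X$, define $S\colon\ell_2\to X$
by $S\alpha=\sum_{k\ge1}2^{-k/2}\alpha_kx_k$, and let
\begin{equation}\label{eq-phi}
\varphi(f)=\|S^*f\|=\Bigl(\sum_{k\ge1}2^{-k}f(x_k)^2\Bigr)^{1/2}.
\end{equation}
This is a continuous, weak$^*$ lower semicontinuous seminorm, and it is
weak$^*$ continuous on bounded sets.

\begin{Lemm}\label{lem-phi}
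Let $\varphi$ be given by \eqref{eq-phi}, and suppose that the vectors
$x_k$ separate the points of $B$. Then $\kappa>0$ and \textup{(S3)}
holds for the weak$^*$ topology. Moreover, the supremum in \eqref{eq-N}
may be taken over $\conv\{(f,\varphi(f)^2)\colon f\in A\}$.
\end{Lemm}

\begin{proof}
We have $0\in B$ and $A\neq\{0\}$, so $\kappa>0$. By compactness, the
weak$^*$ topology of $B$ is the topology of pointwise convergence on the
$x_k$. Together with $\delta_\varphi(f,g)=\frac14\varphi(f-g)^2$ this
gives (S3). The last assertion holds because $w$ is weak$^*$ continuous
on $L$.
\end{proof}


\section{Extension of smooth norms}\label{sec3}

\subsection{Fr\'echet smooth norms can be extended}

To apply Proposition~\ref{prop-main} it remains to find a set $A$ that
satisfies (S1). In the Fr\'echet case this is always possible, and the
resulting norm can be taken close to any given extension.

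\begin{Theo}\label{theo-frechet}
Let $X$ be a Banach space whose dual has an equivalent dual LUR norm,
and let $Y\subset X$ be a subspace. Then every equivalent Fr\'echet
smooth norm $p$ on $Y$ has a Fr\'echet smooth extension $N$ to $X$.
Moreover, if $\|\cdot\|$ is any extension of $p$ and $0<\eps<1$, one can
choose $N$ so that
\[
(1-\eps)\|x\|\le N(x)\le(1+\eps)\|x\|\qquad(x\in X).
\]
\end{Theo}

\begin{proof}
Equip $X$ with the extension $\|\cdot\|$. Take $\Theta$ from
Proposition~\ref{prop-known}(iii) with $\lambda=1+\eps/2$, and put
\[
A=\Theta(B_{Y^*})\cup(1-\eps)B_{X^*}.
\]
This set is bounded and symmetric, $m|_Y=p$, and
$(1-\eps)\|\cdot\|\le m\le(1+\eps/2)\|\cdot\|$.

Let us check (S1) for the norm topology. Let $y\in Y\setminus\{0\}$ and
let $f_n\in A$ satisfy $f_n(y)\to p(y)$. For large $n$ we have
$f_n\notin(1-\eps)B_{X^*}$, so $f_n=\Theta(a_n)$ with $a_n\in B_{Y^*}$
and $a_n(y)\to p(y)$. Since $p$ is Fr\'echet smooth, $a_n\to p'(y)$ in
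norm by Lemma~\ref{lem-smulyan}. Hence $f_n\to\Theta(p'(y))$ in norm.

Let $\varphi$ be an equivalent dual LUR norm on $X^*$. Then $\kappa>0$
and (S3) holds. The restriction of $\varphi$ to $Y^\perp$ is LUR and is
dual to an equivalent norm on $X/Y$. That norm is Fr\'echet smooth by
Proposition~\ref{prop-known}(i). We define $d$ from a multiple of it so
small that $\kappa d\le\frac\eps2\|\cdot\|$. Then (S2) holds too, and
Proposition~\ref{prop-main} gives all the assertions.
\end{proof}

By Proposition~\ref{prop-known}(ii), the theorem covers all reflexive
spaces. It also settles the separable case completely.

\begin{Coro}
For a separable Banach space $X$ and a subspace $Y\subset X$, an
equivalent Fr\'echet smooth norm on $Y$ has a Fr\'echet smooth extension
to $X$ if and only if $X^*$ is separable.
\end{Coro}

\subsection{The case of G\^ateaux smooth norms}

Here the lifting $\Theta$ has to be weak$^*$ continuous, and such a
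lifting need not exist. The next theorem shows that there is no other
obstruction. The equivalence of (ii) and (iii) is an observation of
Zippin, see \cite{Zippin}, and the implication
(i)~$\Rightarrow$~(ii) is in the spirit of Zizler's counterexample.

\begin{Theo}\label{theo-gateaux}
For a subspace $Y$ of a separable Banach space $X$ the following
conditions are equivalent:
\begin{enumerate}
\item[(i)] Every equivalent G\^ateaux smooth norm on $Y$ has a
G\^ateaux smooth extension to $X$.
\item[(ii)] There is a weak$^*$-to-weak$^*$ continuous map
$\Theta\colon B_{Y^*}\to X^*$ with $\Theta(a)|_Y=a$ for all $a$.
\item[(iii)] For every compact space $K$, every bounded operator from
$Y$ to $C(K)$ extends to a bounded operator from $X$ to $C(K)$.
\end{enumerate}
\end{Theo}

\begin{proof}
(ii) $\Leftrightarrow$ (iii): A map $\Theta$ as in (ii) has weak$^*$
compact, hence bounded, range. If $U\colon Y\to C(K)$ and $\|U\|\le1$,
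then $(\widetilde Ux)(k)=\Theta(U^*\delta_k)(x)$ defines an extension.
Conversely, if $\widetilde U$ extends the canonical embedding
$Y\to C(B_{Y^*})$, put $\Theta(a)=\widetilde U^*\delta_a$.

(ii) $\Rightarrow$ (i): Let $p$ be an equivalent G\^ateaux smooth norm
on $Y$. Its dual unit ball $B_p^*$ lies in $rB_{Y^*}$ for some $r>0$.
The map
\[
\Theta_1(a)=\frac r2\bigl(\Theta(a/r)-\Theta(-a/r)\bigr),\qquad
a\in B_p^*,
\]
is odd and weak$^*$ continuous, and $\Theta_1(a)|_Y=a$. For
$A=\Theta_1(B_p^*)$ we have $m|_Y=p$. Lemma~\ref{lem-smulyan} shows that
(S1) holds for the weak$^*$ topology, with $f_y=\Theta_1(p'(y))$. Choose
a G\^ateaux smooth norm on the separable space $X/Y$, and define
$\varphi$ by \eqref{eq-phi} with $(x_k)$ dense in $B_X$. Now
Lemma~\ref{lem-phi} and Proposition~\ref{prop-main} apply.

(i) $\Rightarrow$ (ii): Choose $y_0\in Y$ and $g_0\in X^*$ with
$g_0(y_0)=1$. Let $Y_0=Y\cap\ker g_0$, and let $(y_k)_{k\ge1}$ be dense
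in $B_{Y_0}$. The formula
\[
\nu(v)^2=\max\bigl\{\|v|_{Y_0}\|,|v(y_0)|\bigr\}^2+v(y_0)^2
+\sum_{k\ge1}2^{-k}v(y_k)^2
\]
defines an equivalent, weak$^*$ lower semicontinuous and strictly convex
norm on $Y^*$. So $\nu$ is dual to a G\^ateaux smooth norm $p$ on $Y$.
Consider the scalar product
\[
H(u,v)=2u(y_0)v(y_0)+\sum_{k\ge1}2^{-k}u(y_k)v(y_k)
\]
on $Y^*$. We have $H(v,v)\le\nu(v)^2$, with equality when
$\|v|_{Y_0}\|\le|v(y_0)|$. For $a\in B_{Y^*}$ put
\[
u_a=a+(1-a(y_0))\,g_0|_Y,\qquad
z_a=2y_0+\sum_{k\ge1}2^{-k}a(y_k)\,y_k\in Y\setminus\{0\}.
\]
Then $u_a(y_0)=1$ and $u_a|_{Y_0}=a|_{Y_0}$, so
$H(u_a,u_a)=\nu(u_a)^2$. For every $v\in Y^*$,
\[
v(z_a)=H(u_a,v)\le\nu(u_a)\,\nu(v),
\]
with equality for $v=u_a$. Therefore $p(z_a)=\nu(u_a)$ and
$u_a=p(z_a)\,p'(z_a)$.

Let $N$ be a G\^ateaux smooth extension of $p$, and define
\[
\Theta(a)=p(z_a)\,N'(z_a)-(1-a(y_0))\,g_0 .
\]
Since $N'(z_a)|_Y=p'(z_a)$, we have $\Theta(a)|_Y=a$. The map
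$a\mapsto z_a$ is weak$^*$-to-norm continuous on $B_{Y^*}$, and $N'$ is
norm-to-weak$^*$ continuous. Hence $\Theta$ is as required.
\end{proof}

Condition (iii) has been studied extensively. It holds for every
subspace of $c_0$ \cite{LP} and for every copy of $\ell_1$ in a separable
space \cite{Kalton}, so in these situations all G\^ateaux smooth norms
extend. On the other hand, for a copy of $C[0,1]$ in a separable space
it holds only when that copy is complemented.


\section{Smoothness and octahedrality}\label{sec4}

In this section $X$ is a Banach space, not necessarily separable, whose
norm $\|\cdot\|$ is G\^ateaux smooth and which contains a copy of
$\ell_1$. We shall extend a smooth octahedral norm from a suitable copy
$Y$ of $\ell_1$ to $X$. The weight $d$ in \eqref{eq-N} is invariant
under translations by elements of $Y$, and for this reason the extension
will remain octahedral. Octahedral norms that combine a seminorm coming
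from the Rademacher functions with the quotient norm of $X/Y$ appear in
\cite{KSW}; they are not smooth.

\subsection{The choice of a copy of $\ell_1$}

Let $\Delta=\{-1,1\}^{\N}$, and let $r_n(\omega)=\omega_n$ be the
coordinate functions. A \emph{cylinder} is a subset of $\Delta$ obtained
by prescribing an initial segment of coordinates.

We use the following theorem of Ribarska \cite{Ribarska}. If $X$ has a
G\^ateaux smooth norm, then there is a metric $\rho$ on $B_{X^*}$ such
that every non-empty subset of $B_{X^*}$ has non-empty relatively
weak$^*$ open subsets of arbitrarily small $\rho$-diameter. For
separable $X$ any metric inducing the weak$^*$ topology has this
property.

\begin{Lemm}\label{lem-T}
There are a sequence $(e_n)\subset X$ equivalent to the unit vector
basis of $\ell_1$ and a bounded operator $T\colon X\to C(\Delta)$ such
that $Te_n=r_n$ for all $n$.
\end{Lemm}

\begin{proof}
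Take a bounded sequence $(u_n)\subset X$ such that
$\|\sum a_nu_n\|\ge\sum|a_n|$ for all finitely supported $(a_n)$. By the
Hahn--Banach theorem, $\pi(f)=(f(u_n))_n$ maps the weak$^*$ compact set
$\{f\in B_{X^*}\colon |f(u_n)|=1\text{ for all }n\}$ continuously onto
$\Delta$. By Zorn's lemma this set has a minimal weak$^*$ compact subset
$F$ with $\pi(F)=\Delta$. From now on we regard $\pi$ as a map on $F$.

We claim that for every $\eps>0$ every cylinder $V$ contains a cylinder
$W$ such that $\pi^{-1}(W)$ has $\rho$-diameter less than $\eps$.
Indeed, $\pi^{-1}(V)$ is non-empty and open in $F$, so it contains a
non-empty open subset $U$ of $F$ of $\rho$-diameter less than $\eps$.
By minimality, $\pi(F\setminus U)$ is a proper closed subset of
$\Delta$, so it misses a cylinder $W$. Then $\pi^{-1}(W)\subset U$, and
$W\subset V$ because $\pi$ is onto.

We now choose integers $n_1<n_2<\dots$ and cylinders $V_\sigma$, indexed
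by the finite sequences $\sigma$ of signs, starting with
$V_\emptyset=\Delta$. Suppose that $V_\sigma$ has been defined for all
$\sigma$ of length $k-1$. Take $n_k$ larger than the previously chosen
integers and than all the coordinates prescribed by these cylinders. For
$j=\pm1$ the claim gives a cylinder
\[
V_{(\sigma,j)}\subset\{\omega\in V_\sigma\colon\omega_{n_k}=j\}
\]
whose preimage has $\rho$-diameter less than $1/k$.

For $\omega\in\Delta$ the non-empty compact sets
$\pi^{-1}(V_{(\omega_1,\dots,\omega_k)})$ decrease, and their
intersection consists of a single point $f_\omega$. By compactness,
every weak$^*$ neighbourhood of $f_\omega$ contains one of these sets.
Hence $\omega\mapsto f_\omega$ is weak$^*$ continuous. Since
$f_\omega(u_{n_k})=\omega_k$, it remains to put $e_k=u_{n_k}$ and
$(Tx)(\omega)=f_\omega(x)$.
\end{proof}

Fix such $(e_n)$ and $T$, and let $Y$ be the closed linear span of the
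$e_n$. For $y=\sum y_ne_n\in Y$ we write $\|y\|_1=\sum|y_n|$, so that
$\|Ty\|_\infty=\|y\|_1$. Since $C(\Delta)$ is separable, there is a
sequence $(x_k)\subset B_X$ such that $(Tx_k)$ is dense in $T(B_X)$. We
define $S$ and $\varphi$ from this sequence as in \eqref{eq-phi}. If
$T^*\mu$ vanishes at all the $x_k$, then $\mu$ vanishes on $T(X)$.
Thus
\begin{equation}\label{eq-inj}
S^*\text{ is injective on the range of }T^* .
\end{equation}

The next lemma provides (S2). For separable $X$ it is contained in
Proposition~\ref{prop-known}(i).

\begin{Lemm}\label{lem-quotient}
The space $X/Y$ has an equivalent G\^ateaux smooth norm.
\end{Lemm}

\begin{proof}
Let $c=\sup_n\|e_n\|$, and consider the equivalent norm
$|x|=\|x\|+c\|Tx\|_\infty$ on $X$. Denote the dual norm by $|\cdot|_*$.

\textbf{Claim 1}: \emph{Every $x\in X$ has a nearest point in $Y$ for
the norm $|\cdot|$.}

Take a minimizing sequence $(y^j)\subset Y$. It is bounded, so after
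passing to a subsequence we can write $y^j=y-v^j$, where $y\in Y$,
$v^j\to0$ coordinatewise and $\|v^j\|_1\to\beta$. Put $\psi=T(x-y)$ and
choose $\omega\in\Delta$ with $|\psi(\omega)|=\|\psi\|_\infty$. Given
$\eta>0$, take $k$ such that $\psi$ oscillates by at most $\eta$ on the
cylinder determined by $\omega_1,\dots,\omega_k$. Choosing the remaining
coordinates according to the signs of $\psi(\omega)$ and of the
coefficients of $v^j$, we obtain
\[
\|\psi+Tv^j\|_\infty\ge\|\psi\|_\infty-\eta+\|v^j\|_1
-2\sum_{n\le k}|v^j_n| .
\]
Hence $\liminf_j\|T(x-y^j)\|_\infty\ge\|T(x-y)\|_\infty+\beta$. Also
$\|x-y^j\|\ge\|x-y\|-c\|v^j\|_1$. Consequently
$\liminf_j|x-y^j|\ge|x-y|$, and $y$ is a nearest point.

\textbf{Claim 2}: \emph{Any two $|\cdot|$-supporting functionals at a
point $z\neq0$ differ by an element of the range of $T^*$.}

The dual unit ball of $|\cdot|$ is $B_{X^*}+c\,T^*(B_{C(\Delta)^*})$. If
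an element $f+c\,T^*\mu$ of this sum takes the value $|z|$ at $z$, then
$f(z)=\|z\|$. This determines $f$, because $\|\cdot\|$ is smooth.

Now let $q\colon X\to X/Y$ be the quotient map. Give $X/Y$ the quotient
norm induced by the surjection
\[
R\colon(X,|\cdot|)\oplus_2\ell_2\to X/Y,\qquad
R(z,\alpha)=q(z+S\alpha),
\]
and let $\xi=qx$ have norm one. The function
$\alpha\mapsto\dist_{|\cdot|}(x-S\alpha,Y)^2+\|\alpha\|^2$ is convex,
continuous and coercive on $\ell_2$, so it attains its infimum, which
equals $1$. By Claim~1 we can therefore write $\xi=R(z,\alpha)$ with
$|z|^2+\|\alpha\|^2=1$.

Let $g\in Y^\perp$ be a supporting functional at $\xi$. Then
$R^*g=(g,S^*g)$ has norm one, and
\[
1=g(z)+\langle S^*g,\alpha\rangle
\le|g|_*|z|+\|S^*g\|\,\|\alpha\|\le1 .
\]
Equality throughout gives $S^*g=\alpha$, $|g|_*=|z|$ and $g(z)=|z|^2$.
In particular $z\neq0$, and $g/|z|$ is a $|\cdot|$-supporting functional
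at $z$. So the difference of two supporting functionals at $\xi$ lies in
$\ker S^*$ and, by Claim~2, in the range of $T^*$. It is zero by
\eqref{eq-inj}.
\end{proof}

\subsection{The smooth octahedral norm}

On $Y$ we take the norm that is predual to a modular norm of Nakano
type. Let
\[
K=\Bigl\{a\in\R^{\N}\colon\sum_{n\ge1}|a_n|^{n+1}\le1\Bigr\},\qquad
p(y)=\max_{a\in K}\sum_{n\ge1}a_ny_n\quad(y\in Y).
\]
The set $K$ is convex, symmetric and compact in the product topology,
and $[-\frac12,\frac12]^{\N}\subset K\subset[-1,1]^{\N}$. Hence $p$ is an
equivalent norm on $Y$. Clearly $p(e_n)=1$.

For $y\ne0$ the maximum is attained at only one point of $K$. Indeed, the
midpoint $b$ of two distinct maximizers would be a maximizer with
$\sum|b_n|^{n+1}<1$. A small change of a coordinate $b_n$ with
$y_n\neq0$ would then give a larger value without leaving $K$.

\begin{Theo}\label{theo-octa}
Let $X$ be a Banach space that has an equivalent G\^ateaux smooth norm
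and contains a copy of $\ell_1$. Then there are an equivalent G\^ateaux
smooth norm $N$ on $X$ and vectors $e_n$ with $N(e_n)=1$ such that
\begin{equation}\label{eq-type}
\lim_{n\to\infty}N(x+\lambda e_n)=N(x)+|\lambda|
\qquad(x\in X,\ \lambda\in\R).
\end{equation}
In particular, $N$ is octahedral.
\end{Theo}

\begin{proof}
We keep the notation introduced above. For $a\in K$ let $P_a$ be the
product probability measure on $\Delta$ with $\int r_n\,dP_a=a_n$ for
all $n$. The map $a\mapsto P_a$ is weak$^*$ continuous, because the
integral of a finite product of distinct $r_n$ is the product of the
corresponding $a_n$, and these functions span a dense subspace of
$C(\Delta)$. Put
\[
\Theta(a)=\tfrac12T^*(P_a-P_{-a}),\qquad A=\Theta(K).
\]
The map $\Theta$ is odd and weak$^*$ continuous, and
$\Theta(a)(e_n)=a_n$. So $A$ is bounded and symmetric, and $m|_Y=p$.

We verify the conditions of Section~\ref{sec2} for the weak$^*$
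topology. If $y\in Y\setminus\{0\}$, $a^j\in K$ and
$\Theta(a^j)(y)\to p(y)$, then by compactness $(a^j)$ converges to the
unique maximizer for $y$. This gives (S1). Condition (S2) holds if $d$
is defined from the norm of Lemma~\ref{lem-quotient}. Finally, $B$ is
contained in the weak$^*$ compact convex set $T^*(B_{C(\Delta)^*})$. So
the $x_k$ separate the points of $B$ by \eqref{eq-inj}, and (S3) follows
from Lemma~\ref{lem-phi}. By Proposition~\ref{prop-main}, formula
\eqref{eq-N} defines an equivalent G\^ateaux smooth norm $N$ that extends
$p$. In particular $N(e_n)=1$.

Only the lower estimate in \eqref{eq-type} needs a proof. Fix $x\in X$
and $\lambda\neq0$. Given weights $\mu_1,\dots,\mu_k\ge0$ with sum $1$
and points $a^1,\dots,a^k\in K$, write $f=\sum_i\mu_i\Theta(a^i)$ and
\[
\Phi_x(a^1,\dots,a^k)=f(x)
+d(x)\Bigl(\sum_{i=1}^k\mu_i\,\varphi(\Theta(a^i))^2-\varphi(f)^2\Bigr).
\]
For fixed weights $\Phi_x$ is continuous on $K^k$. By
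Lemma~\ref{lem-phi}, $N(x)$ is the supremum of all these expressions.

Fix the weights, the points $a^i$ and $\theta\in(0,1)$. Let $a^{i,n}$ be
obtained from $\theta a^i$ by replacing the $n$-th coordinate with
$\theta\lambda/|\lambda|$. Then
\[
\sum_{j\ge1}|a^{i,n}_j|^{j+1}\le\theta^2+\theta^{n+1},
\]
so $a^{i,n}\in K$ for large $n$, and $a^{i,n}\to\theta a^i$ as
$n\to\infty$. Since $d(x+\lambda e_n)=d(x)$ and
$\Theta(a^{i,n})(\lambda e_n)=\theta|\lambda|$, for large $n$ we have
\[
N(x+\lambda e_n)\ge\Phi_{x+\lambda e_n}(a^{1,n},\dots,a^{k,n})
=\Phi_x(a^{1,n},\dots,a^{k,n})+\theta|\lambda| .
\]
Therefore
\[
\liminf_{n\to\infty}N(x+\lambda e_n)
\ge\Phi_x(\theta a^1,\dots,\theta a^k)+\theta|\lambda| .
\]
Letting $\theta\to1$ and then taking the supremum over the weights and
the points, we obtain \eqref{eq-type}.

If $E\subset X$ is finite-dimensional, the functions
$(x,\lambda)\mapsto N(x+\lambda e_n)$ are equi-Lipschitz on the compact
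set $\{(x,\lambda)\in E\times\R\colon N(x)+|\lambda|=1\}$. So they
converge to $1$ uniformly on it. By homogeneity, $N$ is octahedral.
\end{proof}

Both hypotheses of the theorem are necessary, the second by Godefroy's
theorem. For separable spaces the first one is automatic, and we arrive
at the following characterization.

\begin{Coro}
A separable Banach space has an equivalent norm that is both G\^ateaux
smooth and octahedral if and only if it contains a copy of $\ell_1$.
\end{Coro}


\section{Open problems}\label{sec5}

We close with some questions that our construction does not answer.

\begin{enumerate}
\item Suppose only that $X$ has an equivalent Fr\'echet smooth norm.
Does every equivalent Fr\'echet smooth norm on a subspace have a
Fr\'echet smooth extension to $X$?
\item Let $X^*$ be separable. If an equivalent norm on a subspace is
both Fr\'echet smooth and LUR, does it have an extension with both
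properties?
\item Does Theorem~\ref{theo-gateaux} remain true for weakly compactly
generated spaces?
\end{enumerate}

Regarding the first question, note that the set $A$ in the proof of
Theorem~\ref{theo-frechet} satisfies (S1) in every Banach space. By
Lemma~\ref{lem-smulyan}, the norm $m$ is then an extension that is
Fr\'echet differentiable at all non-zero points of $Y$. What is missing
in general is a way to smooth it outside $Y$.


\begin{thebibliography}{99}

\bibitem{AFK} {\sc D.~Azagra, R.~Fry, L.~Keener}. \emph{Smooth
extensions of functions on separable Banach spaces}. Math. Ann.
\textbf{347}, 285--297 (2010).

\bibitem{CH} {\sc Ch.~Cobollo, P.~H\'ajek}. \emph{Octahedrality and
G\^ateaux smoothness}. J. Math. Anal. Appl. \textbf{543} (2025).

\bibitem{DKP} {\sc S.~Dantas, J.~K.~Kaasik, Y.~Perreau}. \emph{A
strictly convex and smooth Banach space with the Daugavet property}.
arXiv:2609.12562, 2026.

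\bibitem{DGZ} {\sc R.~Deville, G.~Godefroy, V.~Zizler}. Smoothness and
renormings in Banach spaces. Pitman Monographs and Surveys in Pure and
Applied Mathematics 64. Longman (1993).

\bibitem{Fabian} {\sc M.~Fabian}. \emph{On an extension of norms from a
subspace to the whole Banach space keeping their rotundity}. Studia
Math. \textbf{112}, 203--211 (1995).

\bibitem{Godefroy} {\sc G.~Godefroy}. \emph{Metric characterization of
first Baire class linear forms and octahedral norms}. Studia Math.
\textbf{95}, 1--15 (1989).

\bibitem{GMZ} {\sc A.~J.~Guirao, V.~Montesinos, V.~Zizler}. Open
problems in the geometry and analysis of Banach spaces. Springer (2016).

\bibitem{KPW} {\sc V.~Kadets, A.~P\'erez, D.~Werner}. \emph{Operations
with slicely countably determined sets}. Funct. Approx. Comment. Math.
\textbf{59}, 77--98 (2018).

\bibitem{KSW} {\sc V.~Kadets, V.~Shepelska, D.~Werner}. \emph{Thickness
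of the unit sphere, $\ell_1$-types, and the almost Daugavet property}.
Houston J. Math. \textbf{37}, 867--878 (2011).

\bibitem{Kalton} {\sc N.~J.~Kalton}. \emph{Extension of linear operators
and Lipschitz maps into $C(K)$-spaces}. New York J. Math. \textbf{13},
317--381 (2007).

\bibitem{LP} {\sc J.~Lindenstrauss, A.~Pe\l czy\'nski}.
\emph{Contributions to the theory of the classical Banach spaces}.
J. Funct. Anal. \textbf{8}, 225--249 (1971).

\bibitem{Michael} {\sc E.~Michael}. \emph{Continuous selections. I}.
Ann. of Math. \textbf{63}, 361--382 (1956).

\bibitem{Phelps} {\sc R.~R.~Phelps}. Lectures on Choquet's theorem.
Second edition. Lecture Notes in Mathematics 1757. Springer (2001).

\bibitem{Ribarska} {\sc N.~K.~Ribarska}. \emph{The dual of a G\^ateaux
smooth Banach space is weak star fragmentable}. Proc. Amer. Math. Soc.
\textbf{114}, 1003--1008 (1992).

\bibitem{Tang} {\sc W.-K.~Tang}. \emph{On the extension of rotund
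norms}. Manuscripta Math. \textbf{91}, 73--82 (1996).

\bibitem{Zippin} {\sc M.~Zippin}. \emph{Extension of bounded linear
operators}. In: Handbook of the geometry of Banach spaces, Vol.~2,
1703--1741. North-Holland (2003).

\bibitem{Zizler} {\sc V.~Zizler}. \emph{Smooth extension of norms and
complementability of subspaces}. Arch. Math. \textbf{53}, 585--589
(1989).

\end{thebibliography}
\end{document}
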